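\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{obs}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\smallqed}{{\tiny ($\Box$)}}

\title{A short proof of the $5/8$ bound\\ on the game domination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Bujt\'as states that an isolate-free graph on $n$ vertices has game domination number at most $5n/8$. We give a short, self-contained proof. It uses vertex weights only, and Dominator has an explicit strategy under which each move of his, together with Staller's reply, removes enough weight.
\end{abstract}

\section{Introduction}

The domination game goes back to Bre\v{s}ar, Klav\v{z}ar, and Rall~\cite{BKR}. Much of the work on it asks how long the game can last on a graph of a given order. Bujt\'as~\cite{B-2020} showed that $5n/8$ moves suffice on every isolate-free graph of order $n$. The purpose of this note is to give a simpler proof of her theorem.

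\paragraph{Standard definitions.}
Graphs are finite and simple. We write $N[v]$ for the set formed by a vertex $v$ and its neighbors, and we say that $v$ \emph{dominates} the members of $N[v]$. A graph is \emph{isolate-free} if each vertex has a neighbor. A \emph{leaf} is a vertex of degree one, and a \emph{support vertex} is a neighbor of a leaf. These terms always refer to the original graph; nothing is deleted during the game.

\paragraph{Domination game.}
Two players, Dominator and Staller, take turns playing vertices of a graph $G$. Each vertex played must dominate some vertex that was not dominated before, and play stops when all vertices are dominated. Dominator tries to make the total number of moves small, and Staller tries to make it large. Under optimal play, this number is the \emph{game domination number} $\gamma_g(G)$ when Dominator moves first, and it is denoted by $\gamma_g'(G)$ when Staller does.

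\paragraph{3/5-conjecture.}
For isolate-free graphs of order $n$, Kinnersley, West, and Zamani~\cite{KWZ} proved $\gamma_g(G)\le\lceil 7n/10\rceil$ and conjectured $\gamma_g(G)\le 3n/5$. The bound $2n/3$ was obtained by Bujt\'as~\cite{B-mindeg} and by Henning and Kinnersley~\cite{HK}, who also settled the conjecture for minimum degree at least two. The bound $5n/8$ followed in~\cite{B-2020}. Its proof has four phases and two potential functions, the second of which keeps track of partially dominated cycles and of two types of small components. Versteegen~\cite{V} later proved the full conjecture. His theorem implies the bound $5n/8$, but its proof needs eleven phases and six colors. We neither use nor reprove this stronger result.

\paragraph{Our approach.}
We follow the weighting method of Bujt\'as~\cite{B-forests,B-mindeg}. Our first phase is the first phase of~\cite{B-2020}, with the same weights, and the distinction between light and dark vertices is adapted from that paper. Weights that depend on the number of undominated neighbors appear in~\cite{B-mindeg}, and extra weight is kept on support vertices in~\cite{V}. Our treatment of the endgame is close to arguments of Portier and Versteegen~\cite{PV} for minimum degree at least two. In particular, they observe that Staller may be left without a cheap move when Dominator has no strong one.

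The simplification comes from the weights used after the first phase. A dominated dark vertex weighs at most $5/2$, and at most $3/2$ if it has only one undominated neighbor. This allows Staller to remove as little as $4$ units of weight, compared with $5$ in~\cite{B-2020}. However, she can remove less than $5$ only while there is an undominated path on three vertices, and then Dominator can remove $12$. As a result, cycles need no separate treatment, no components are counted, and one short case analysis replaces Phases~2--4 of~\cite{B-2020}.

\paragraph{Structure of the paper.}
Section~\ref{sec:2} fixes the notation, Section~\ref{sec:3} contains the proof, and Section~\ref{sec:4} deals with the game in which Staller moves first.

\section{Preliminaries}
\label{sec:2}

\begin{definition}
At any moment of the game, a vertex is \emph{white} if it is undominated, \emph{blue} if it is dominated and has a white neighbor, and \emph{red} otherwise.
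\end{definition}

Let $d_W(v)$ be the number of white neighbors of $v$, and let $\Delta_W$ be the maximum of $d_W(v)$ over the \emph{white} vertices $v$. For $i=0,1$, let $W_i$ be the set of white vertices with $d_W(v)=i$. The blue vertices are split into $B_1$, where $d_W(v)=1$, and $B_{\ge2}$, where $d_W(v)\ge2$. The following facts are immediate from the rules.

\begin{obs}\label{obs}
Throughout the game:
\begin{itemize}
\item[$(i)$] The legal moves are the white and the blue vertices, and a vertex turns red when it is played.
\item[$(ii)$] No vertex returns to white, so $d_W(v)$ never increases and red vertices stay red.
\item[$(iii)$] Every neighbor of a white vertex is white or blue, and every leaf adjacent to a white vertex is white.
\end{itemize}
\end{obs}

A \emph{round} consists of a move of Dominator and the reply of Staller, or of Dominator's move alone if that move ends the game.

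\section{Proof of the upper bound}
\label{sec:3}

\begin{thm}[Bujt\'as~\cite{B-2020}]\label{thm:main}
Every isolate-free graph $G$ on $n$ vertices satisfies
$$\gamma_g(G)\le \frac58\,n.$$
\end{thm}

\Proof We divide the rounds into two phases and weight the vertices as follows. The number $b(v)\in\{3/2,\,3\}$ will be fixed for each vertex $v$ when Phase~1 ends.

\begin{center}
\begin{tabular}{l|c|c}
Vertex $v$ & Weight in Phase 1 & Weight in Phase 2\\
\hline
white & $5$ & $5$\\
in $B_{\ge2}$ & $4$ & $b(v)+1$\\
in $B_1$ & $4$ & $b(v)$\\
red & $0$ & $0$
\end{tabular}
\end{center}

By Observation~\ref{obs}$(ii)$ and since $b(v)\le3$, the weight of a vertex never increases, not even at the change of phase. The \emph{gain} of a move or of a round is the decrease it causes in the total weight. It is therefore at least the weight lost by any chosen set of vertices. A round is \emph{good} if its gain is at least $8$ times the number of its moves. We show that Dominator can make every round good.

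\subsection{Phase 1}

A round belongs to Phase~1 if, at its start, there is a path $\ell uv$ on three white vertices in which $\ell$ is a leaf. Once there is no such path, none can appear later.

\begin{claim}\label{cl:1}
Dominator can make every round of Phase~1 good.
\end{claim}

\Proof He plays $u$. Then $\ell$ and $u$ turn red and $v$ becomes dominated, so he gains at least $5+5+1=11$. Staller gains at least $5$ by playing a white vertex. If she plays a blue vertex, she also dominates a white one and gains at least $4+1=5$.
\smallqed

\subsection{Phase 2}

All the remaining rounds form Phase~2. Call a vertex \emph{light} if it was dominated in Phase~1 or is a support vertex, and \emph{dark} otherwise. Put
$$
b(v)=\begin{cases}3&\text{if $v$ is light,}\\ 3/2&\text{if $v$ is dark.}\end{cases}
$$

\begin{claim}\label{cl:2}
Let $u$ be a white vertex at some moment of Phase~2.
\begin{itemize}
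\item[$(i)$] Every blue neighbor $x$ of $u$ satisfies $b(x)\ge b(u)$.
\item[$(ii)$] If $u$ has a white neighbor that is not a leaf, then $u$ is dark.
\end{itemize}
\end{claim}

\Proof Both statements are trivial if $u$ is dark, so let $u$ be light. As $u$ is white, it must be adjacent to a leaf $\ell$, and $\ell$ is white by Observation~\ref{obs}$(iii)$. Every other neighbor $x$ of $u$ was dominated in Phase~1, since otherwise the white path $\ell ux$ would have prolonged that phase. Hence every such $x$ is light and is not white. This gives $(i)$ and $(ii)$.
\smallqed

\begin{claim}\label{cl:3}
The following hold in Phase~2.
\begin{itemize}
\item[$(i)$] When a blue vertex $x$ is played, each of its white neighbors loses at least $4-b(x)$, and at least $5-b(x)$ if $\Delta_W\le1$ before the move.
\item[$(ii)$] Every move gains at least $4$, and at least $5$ if $\Delta_W\le1$ before the move.
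\end{itemize}
\end{claim}

\Proof The weight of a white neighbor $u$ of $x$ falls from $5$ to at most $b(u)+1$, and to at most $b(u)$ if $d_W(u)\le1$. Thus $(i)$ follows from Claim~\ref{cl:2}$(i)$. For $(ii)$, note that a played white vertex loses $5$, while a played blue vertex $x$ loses at least $b(x)$ and has a white neighbor to which $(i)$ applies.
\smallqed

\begin{claim}\label{cl:4}
Dominator can make every round of Phase~2 good.
\end{claim}

\Proof Here $\Delta_W$, $W_0$, $W_1$, $B_1$ and $B_{\ge2}$ refer to the start of the round. Dominator follows the first case that applies.

\medskip
\textit{Case 1.} $\Delta_W\ge2$.\\
He plays a white vertex $v$ with $d_W(v)=\Delta_W$. Since $v$ is not a leaf, its white neighbors are dark by Claim~\ref{cl:2}$(ii)$. If $\Delta_W\ge3$, he gains at least $5+3(5-\frac52)>12$. If $\Delta_W=2$, each of the two white neighbors of $v$ is left with at most one white neighbor, and he gains at least $5+2(5-\frac32)=12$. A reply of Staller gains at least $4$ by Claim~\ref{cl:3}$(ii)$, so the round is good.

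\medskip
From now on $\Delta_W\le1$, and this remains true after Dominator's move. A reply of Staller thus gains at least $5$, so the round is good whenever Dominator gains at least $11$.

\medskip
\textit{Case 2.} Some $x\in B_{\ge2}$ has a neighbor $z\in W_0$.\\
He plays $x$, which turns $x$ and $z$ red. By Claim~\ref{cl:3}$(i)$ applied to a second white neighbor of $x$, he gains at least
$$(b(x)+1)+5+(5-b(x))=11.$$

\textit{Case 3.} Some $x\in B_1$ has a neighbor $u\in W_1$.\\
He plays $u$. Then $u$, its white neighbor, and $x$ all turn red, so he gains at least $10+b(x)>11$.

\medskip
\textit{Case 4.} None of the above.\\
Call the sets $N[z]$ with $z\in W_0$ \emph{stars}. As Case~2 fails, all neighbors of such a vertex $z$ lie in $B_1$. Hence the stars are pairwise disjoint, a move in a star turns that whole star red, and a move outside a star leaves it unchanged. Each star $N[z]$ weighs at least $8$: if $z$ is a leaf, its neighbor is light and weighs $3$; otherwise, as $G$ is isolate-free, $z$ has at least two neighbors, each weighing at least $3/2$. So every move in a star gains at least $8$.

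If $W_1=\emptyset$, every legal move lies in a star, and the round is good whatever Dominator plays. Otherwise he plays any $u\in W_1$. Then $u$ and its white neighbor $v$ turn red and together lose $10$, and no other vertex becomes dominated. Suppose that Staller replies with $y$. It suffices to show that the vertices other than $u$ and $v$ lose at least $6$ over the whole round.

If $y$ lies in a star, that star loses at least $8$. If $y\in W_1$, then $y$ and its white neighbor lose $10$. Since Case~3 fails, every vertex of $B_1$ lies in a star, so the only other possibility is $y\in B_{\ge2}$. Then $y$ weighs $b(y)+1$ at the start of the round and $0$ at its end. By Claim~\ref{cl:3}$(i)$, a vertex newly dominated by $y$ loses at least $5-b(y)$. These two losses add up to at least $6$.
\smallqed

\subsection{Completion of the proof}

Let Dominator play as in Claims~\ref{cl:1} and~\ref{cl:4}, let Staller play arbitrarily, and let $p$ be the number of moves in the game. The total weight is $5n$ at the start and $0$ at the end. Every round is good, and the change of phase does not increase the weight. Hence $8p\le5n$, and Theorem~\ref{thm:main} follows.
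\qed

\section{Remark on the Staller-start game}
\label{sec:4}

The bound on $\gamma_g'(G)$ given in~\cite{B-2020} follows in the same way as it does there. Count Staller's opening move as a part of Phase~1. It turns one white vertex red and dominates at least one more, so it gains at least $6$. Claims~\ref{cl:1}--\ref{cl:4} apply unchanged to the subsequent rounds. Consequently, for every isolate-free graph $G$ on $n$ vertices,
$$\gamma_g'(G)\le 1+\frac{5n-6}{8}=\frac{5n+2}{8}.$$

\end{document}
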